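# Twist Maps and the Critical Regularity in Littlewood's Boundedness Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Twist map methods are applied to the oscillator $\ddot x+\sum_{j=0}^{2n+1}p_j(t)x^j=0$ with periodic coefficients and $p_{2n+1}>0$. We find how regular each coefficient must be for all solutions to be bounded. The critical number of derivatives of $p_j$ is $\gamma_j=\frac{j-1}{n}-\frac12$. If each $p_j$ lies in the Sobolev space $H^{\gamma_j}$, or in a corresponding Lebesgue space when $\gamma_j<0$, then there are invariant circles near infinity and all solutions are bounded. For every $j\ge2$ an explicit example shows that the exponent cannot be lowered. The examples have solutions whose amplitude grows like $t^{1/n}$.

## §0 Introduction

A particle in a polynomial well that varies periodically in time obeys
$$\ddot x+\sum_{j=0}^{2n+1}p_j(t)\,x^j=0.\tag{0.1}$$
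Here $n\ge1$, the $p_j$ are integrable with period one, and $p_{2n+1}$ is continuous and positive. Call the equation *stable* if every solution exists for all time and has $\sup(|x|+|\dot x|)<\infty$. The period map of (0.1) preserves area. An invariant circle of this map traps the solutions that start inside it, so invariant circles surrounding arbitrarily large discs imply stability.

The stability question goes back to Littlewood [Lw]. Morris [Mo] proved stability for $\ddot x+2x^3=p(t)$ with $p$ continuous. Dieckerhoff and Zehnder [DZ] proved it for $p_{2n+1}=1$ and smooth coefficients, and asked whether smoothness in $t$ belongs to the phenomenon or only to the proof. The question is delicate because the period map is real analytic however rough the coefficients are.

Laederich and Levi [LL] lowered the requirement to $C^{5+\epsilon}$, and Yuan [Y1], [Y2] to two derivatives. Liu [Li] showed that continuity suffices when $p_0$ and $p_1$ are the only lower coefficients present. In the other direction, Levi and You [LY] found unbounded solutions with a discontinuous coefficient. Wang [W] found them with a continuous $p_j$ for $n+2\le j\le 2n$. An older example with a continuous leading coefficient is in [CU].

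This paper determines the critical regularity of every coefficient. Put
$$\gamma_j=\frac{j-1}{n}-\frac12,\qquad q_j=\frac{n}{n+1-j}\quad(1\le j\le \tfrac n2+1).$$
For $0<\gamma<2$, let $\Lambda^\gamma$ be the class of continuous periodic functions whose second differences with step $h$ are $O(|h|^\gamma)$. This is the Hölder class $C^\gamma$ if $\gamma\neq1$, and the Zygmund class if $\gamma=1$. The results are as follows.

| degree | stable if each $p_j$ is in | escaping solutions for some $p_j$ in |
|---|---|---|
| $j=0,1$ | $L^1$ | – |
| $2\le j\le \frac n2+1$ | $L^{q_j}$ | $\bigcap_{q<q_j}L^q$ |
| $\frac n2+1<j\le 2n+1$ | $H^{\gamma_j}$ | $\Lambda^{\gamma_j}$ |

Thus continuity of $p_j$ is enough exactly when $j\le n/2+1$, and one derivative is enough exactly when $j\le 3n/2+1$. The critical Hölder exponent is $3/2-1/n$ for the equation of Dieckerhoff and Zehnder, and $3/2$ for $\ddot x+p(t)x^{2n+1}=0$.

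The last column conflicts with a published statement. In [Y3], stability is asserted when $p_{2n+1}=1$, $p_j\in L^1$ for $j\le n$, and $p_j\in C^\gamma$ with $\gamma>1-1/n$ for $n<j\le 2n$. Our examples show that these hypotheses are not sufficient (see Remark 4.4.1). The statements of earlier results, this one included, are quoted from memory, and none of them is used in the proofs.

A similar dependence on regularity appears in Boyland's study of dual billiards [B]. There a forced impact oscillator is identified with a twist map of a half-cylinder. Smooth forcing gives invariant circles near infinity. A defect in the forcing makes tangent vectors tumble past the vertical, which by Mather's criterion [M] removes the circles near the wall. Remark 4.3.3 of [B] observes that an argument of this kind near infinity must use more and more iterates. (For recent progress on dual billiards themselves see [So].)

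For (0.1), a solution of frequency $N$ makes about $N$ oscillations in one period, and we treat all of them as a single step. Their combined effect is recorded by one function, called the kick function, which is introduced in §1. In §2 we show that in the mean over the amplitude the kick is small, and obtain invariant circles from Moser's theorem. Section 3 shows that a large kick concentrated near one instant produces escaping solutions. The examples are constructed in §4.

## §1 The oscillator at large amplitude

In this section we put the equation into a form that is uniform as the amplitude grows. Norms $\|\cdot\|_q$ are taken over one period, and $\mathbb T=\mathbb R/\mathbb Z$.

**§1.1 Scaling and action-angle coordinates.** For large $N$ set
$$x=N^{1/n}X,\qquad \dot x=N^{1+1/n}Y,\qquad c_j(t)=N^{\gamma_j-3/2}p_j(t).$$
Then (0.1) is the Hamiltonian system of $N\,E(X,Y;c(t))$, where
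$$E(X,Y;c)=\frac{Y^2}2+\sum_j c_j\frac{X^{j+1}}{j+1}.$$
Note that $\gamma_{2n+1}=3/2$ and that the other $\gamma_j$ are smaller. Let $c_*=(0,\dots,0,1)$ and $\mathcal C=\{bc_*: b_0\le b\le b_1\}$, where $[b_0,b_1]\subset(0,\infty)$ contains $[1/2,2]$ and the range of $p_{2n+1}$.

For $c\in\mathcal C$ the nonzero level curves of $E$ are closed. Let $I$ be the enclosed area. Let $\theta\in\mathbb T$ be the time from the positive $X$-axis divided by the period. In these canonical coordinates $E=h(I,c)$ is a positive multiple of $I^{(2n+2)/(n+2)}$. Define $I_*$ and $a_*$ by
$$h_I(I,c_*)=(I/I_*)^{n/(n+2)},\qquad a_*=h_{II}(I_*,c_*),\tag{1.1}$$
and let $\mathcal I=[I_*/2,2I_*]$.

Fix a small compact neighborhood $\mathcal U$ of $\mathcal C$. The action-angle map $(X,Y)=Z(\theta,I,c)$ and the function $h$ are then holomorphic on a complex neighborhood of $\mathbb T\times\mathcal I\times\mathcal U$. Both $h_I$ and $h_{II}$ have positive lower bounds on $\mathcal I\times\mathcal U$. Write $w(\theta,I,c)$ for the vector with components $X^{j+1}/(j+1)$.

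**§1.2 Splittings and a normal form.** A *splitting* is a decomposition $c=g+r$ into periodic functions with $g$ smooth. Its size is measured by
$$\xi(t)=N^2|r(t)|+|\ddot g(t)|+|\dot g(t)|^2 .$$
A family of splittings, given for an unbounded set of $N$, is *admissible* if $g$ takes values in $\mathcal U$ and $\|\xi\|_1=O(N^{1/2})$. In that case $\|\dot g\|_\infty\le\|\ddot g\|_1=O(N^{1/2})$.

Smoothing the coefficients at a scale that depends on the amplitude is a device also used in [Y3]. The next lemma consists of two standard steps of adiabatic averaging (cf. [A], [LL]).

**Lemma 1.1:** *There are $\rho>0$ and a holomorphic vector function $\tau(\theta,I,c)$, depending only on $n$ and $\mathcal C$, with the following property. For an admissible family and large $N$ there are canonical coordinates $(\theta,I)$, periodic in $t$ and within $O(|\dot g|/N)$ of the action-angle coordinates of $E(\cdot\,;g(t))$, in which the Hamiltonian is*
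$$N\,h(I,g(t))+N^{-1}W(t,\theta,I).$$
*For $|\mathrm{Im}\,\theta|\le4\rho$ and $\mathrm{dist}(I,\mathcal I)\le\rho$, the function $W$ is holomorphic in $(\theta,I)$ and*
$$W=N^2r\cdot w(\theta,I,g)+\ddot g\cdot\tau(\theta,I,g)+O\big(|\dot g|^2+\xi|\dot g|/N\big).\tag{1.2}$$
*In particular $W=O(\xi)$.*

**Proof:** The vector field $-(DZ)^{-1}\partial Z/\partial c_j$ preserves area. Its flux through a circle $I=\text{const}$ vanishes, because the enclosed area does not depend on $c$. It therefore has a single-valued Hamiltonian $\sigma_j$. The field commutes with the area-reversing symmetry $\theta\mapsto-\theta$, so $\sigma_j$ may be chosen odd in $\theta$. The substitution $(X,Y)=Z(\theta,I,g(t))$ gives the Hamiltonian
$$N h(I,g)+\dot g\cdot\sigma(\theta,I,g)+N r\cdot w(\theta,I,g).$$

Since $\sigma$ has mean zero, the equation $h_I\tau_\theta=-\sigma$ has a solution $\tau$ periodic in $\theta$. Apply the transformation generated by $\theta I'+N^{-1}\dot g\cdot\tau(\theta,I',g)$. It is $O(|\dot g|/N)$-close to the identity on a fixed complex domain. By Taylor's formula it turns the first two terms into $Nh(I',g)+O(|\dot g|^2/N)$. The time derivative of the generating function adds $N^{-1}\ddot g\cdot\tau+O(|\dot g|^2/N)$. Finally, replacing old variables by new ones in $w$ and $\tau$ changes $W$ by $O(\xi|\dot g|/N)$. ∎

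**Corollary 1.2:** *If an admissible family exists, then all solutions of (0.1) exist for all time.*

**Proof:** We have $\dot I=O(\xi/N)$. So a solution with $|I-I_*|\le I_*/4$ at some moment changes its $I$ by $O(N^{-1/2})$ within time two, in either direction. A solution that blew up would cross $I=I_*$, for some large $N$, within time one of the blow-up. It would then be confined to a compact annulus, a contradiction. ∎

**§1.3 The kick function.** Fix $I_0$ with $|I_0-I_*|\le I_*/4$ and an interval $[t_0,t_1]$ of length at most two. Let
$$\theta_0(t)=N\int_{t_0}^t h_I(I_0,g(s))\,ds,\qquad a(t)=h_{II}(I_0,g(t)).$$
The *kick function* is
$$k(t,\varphi)=-\int_{t_0}^tW_\theta\big(s,\theta_0(s)+\varphi,I_0\big)\,ds=\sum_{m\ne0}k_m(t)e^{2\pi im\varphi}.\tag{1.3}$$
We measure it by
$$\kappa(t)=\sup_{|\mathrm{Im}\,\varphi|\le2\rho}\big(|k|+|k_\varphi|\big)\le C\sum_{m\neq0}|m|\,e^{4\pi\rho|m|}|k_m(t)|.\tag{1.4}$$
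Clearly $\kappa\le C\|\xi\|_1=O(N^{1/2})$. It is convenient to write $\epsilon_m=e^{-6\pi\rho|m|}$.

**Lemma 1.3:** *Let $\varphi=\theta-\theta_0(t)$, $y=N(I-I_0)$ and $v=y-k(t,\varphi)$. For each fixed $R$ and large $N$, on the complex domain $|\mathrm{Im}\,\varphi|\le2\rho$, $|v|\le R$, the equations of motion are*
$$\dot\varphi=a\,(v+k)+O(e),\qquad \dot v=-a\,k_\varphi\,(v+k)+O(e),\tag{1.5}$$
*where $e(t)=N^{-1/2}(1+\kappa)^2+N^{-1}\xi\,(1+\kappa)$.*

**Proof:** On this domain $|y|\le R+\kappa=O(N^{1/2})$. Lemma 1.1 and Cauchy's estimates give
$$\dot\varphi=ay+O\big(|y|^2/N+\xi/N\big),\qquad \dot y=-W_\theta(t,\theta,I)=k_t(t,\varphi)+O(\xi|y|/N).$$
The first error is $O(N^{-1/2}(1+\kappa)+\xi/N)$. Now substitute in $\dot v=\dot y-k_t-k_\varphi\dot\varphi$. ∎

**Remark 1.3.1:** The following heuristic explains the exponents. If $\theta_0$ is replaced by $Nt$, the kick produced by $p_j$ has the order of $N^{\gamma_j+1/2}|\hat p_j(N)|$. For $p_j\in H^{\gamma_j}$, Parseval's identity makes this small for most $N$. On the other hand, the series of Hardy and Littlewood ([Z], chapter V, §4) shows that a function of class $C^\gamma$ can have all its Fourier coefficients of order $N^{-\gamma-1/2}$.

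## §2 Existence of invariant circles

The kick may be large at some amplitudes. For stability it is enough that it be small along a sequence of amplitudes tending to infinity.

**Theorem 2.1:** *Suppose that $p_0\in L^1$, that $p_j\in L^{q_j}$ when $j\ge1$ and $\gamma_j<0$, and that $p_j\in H^{\gamma_j}$ when $\gamma_j\ge0$. Then the period map of (0.1) has invariant circles surrounding arbitrarily large discs, and (0.1) is stable.*

The proof occupies the rest of the section. Here $N$ is an integer and $[t_0,t_1]=[0,1]$.

**§2.1 Choice of the splitting.** Define the norm
$$[f]^2=\sum_{l=0}^{N-1}\Big(\int_{l/N}^{(l+1)/N}|f|\Big)^2 .$$
Hölder's inequality and the inclusion $\ell^q\subset\ell^2$ give
$$\|f\|_1\le N^{1/2}[f],\qquad [f]\le N^{1/q-1}\|f\|_q\quad(1\le q\le2).\tag{2.1}$$

**Lemma 2.2:** *Under the hypotheses of Theorem 2.1 there is an admissible family with $[\xi]\to0$.*

**Proof:** If $\gamma_j\ge0$, let $g_j=N^{\gamma_j-3/2}S_Np_j$, where $S_N$ is the Fourier partial sum of order $N$. Then
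$$N^4\|r_j\|_2^2\le N\sum_{|m|>N}|m|^{2\gamma_j}|\hat p_j(m)|^2=o(N),$$
$$\|\ddot g_j\|_2^2=(2\pi)^4N\sum_{0<|m|\le N}\Big(\frac{|m|}N\Big)^{4-2\gamma_j}|m|^{2\gamma_j}|\hat p_j(m)|^2=o(N).$$
The second estimate uses dominated convergence and $\gamma_j<2$.

If $\gamma_j>1/2$, then $S_Np_j\to p_j$ uniformly. If $\gamma_j\le1/2$, we still have $\|S_Np_j\|_\infty=O(N^{1/2})$. Hence $g_j\to0$ uniformly for $j\le 2n$, and $g_{2n+1}\to p_{2n+1}$ uniformly. From $\int\dot g_j^4=-3\int g_j\dot g_j^2\ddot g_j$ we get
$$\|\dot g_j^2\|_2\le3\|g_j\|_\infty\|\ddot g_j\|_2=o(N^{1/2}).$$
By (2.1) with $q=2$, these indices contribute $o(1)$ to $[\xi]$.

If $\gamma_j<0$, let $g_j=0$. The contribution to $[\xi]$ is at most $N^{\gamma_j+1/2}[p_j]$. For $j=0$ this is at most $N^{-1/n}\|p_0\|_1$. For $j\ge1$ we have $1/q_j=1/2-\gamma_j$, so (2.1) gives
$$N^{\gamma_j+1/2}[f]\le\|f\|_{q_j}\qquad\text{and}\qquad N^{\gamma_j+1/2}[f]\le N^{\gamma_j}\|f\|_\infty .$$
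Bounded functions are dense in $L^{q_j}$, so the contribution tends to zero.

Finally, $g$ lies in $\mathcal U$ for large $N$, and $\|\xi\|_1=o(N^{1/2})$ by (2.1). ∎

**§2.2 Choice of the amplitude.** The next lemma is a form of Hörmander's $L^2$ estimate for oscillatory integrals ([St], chapter IX, §1). We give the proof, since it matters that no smoothness in $t$ is used.

**Lemma 2.3:** *For each large $N$ there is an $I_0$ for which $\int_0^1\kappa^2\,dt+\kappa(1)^2\le C[\xi]^2$.*

**Proof:** Let $\chi_0$ be a smooth probability density supported in $|I_0-I_*|\le I_*/4$. Let $W_m(s,I_0)$ be the $m$th Fourier coefficient of $W_\theta$. It and its first two derivatives in $I_0$ are $O(\xi(s)\epsilon_m)$. By (1.3),
$$\int\chi_0|k_m(t)|^2dI_0=\int_0^t\!\!\int_0^t\!\Big(\int\chi_0\,W_m(s,I_0)\overline{W_m(s',I_0)}\,e^{2\pi imN(s-s')\Psi(I_0)}dI_0\Big)ds\,ds',$$
where $\Psi(I_0)$ is the mean of $h_I(I_0,g(\cdot))$ between $s'$ and $s$.

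Uniformly in $s$ and $s'$, the derivative $\Psi'$ is bounded below, and $\Psi''$ and $\Psi'''$ are bounded. Two integrations by parts in $I_0$ therefore give
$$\int\chi_0|k_m(t)|^2dI_0\le C\epsilon_m^2\int_0^1\!\!\int_0^1\frac{\xi(s)\xi(s')}{(1+N|s-s'|)^2}\,ds\,ds'.$$
If $\xi_l$ is the integral of $\xi$ over $[l/N,(l+1)/N]$, the double integral is at most
$$C\sum_{l,l'}\xi_l\xi_{l'}(1+|l-l'|)^{-2}\le C[\xi]^2 .$$

By (1.4) and Minkowski's inequality, $\int\chi_0\,\kappa(t)^2dI_0\le C[\xi]^2$ for every $t\in[0,1]$. Thus the required inequality holds in the mean over $I_0$, and so for some $I_0$. ∎

**§2.3 Proof of Theorem 2.1.** We use Moser's twist theorem in its analytic form ([SM], §32):

*For every complex neighborhood $D$ of $\mathbb T\times[0,1]$ there is an $\epsilon>0$ with the following property. Let $(\theta,u)\mapsto(\theta+u+f_1,\;u+f_2)$ be a real analytic map, with $f_1,f_2$ holomorphic and smaller than $\epsilon$ on $D$. If every graph over $\mathbb T$ in the annulus meets its image, then some graph over $\mathbb T$ is invariant.*

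Take the splitting of Lemma 2.2 and the $I_0$ of Lemma 2.3. Then $\|\kappa\|_2+\kappa(1)\to0$. Since $\kappa\le C\|\xi\|_1=o(N^{1/2})$, we also have $\int_0^1e\to0$.

Fix $R$, and consider complex initial data with $|\mathrm{Im}\,\varphi|\le\rho$, $|y|\le R-1$ and $|\mathrm{Im}\,y|\le\rho/(2\max a)$. Integrating (1.5) gives
$$v(t)=y(0)+o(1),\qquad\varphi(t)=\varphi(0)+y(0)\int_0^ta+o(1)$$
as long as the solution stays in the domain of Lemma 1.3. For large $N$ it therefore stays there until $t=1$, and $y(1)=v(1)+O(\kappa(1))$. So the period map is
$$(\theta,y)\mapsto\big(\theta+\alpha+\bar a y+o(1),\;y+o(1)\big),$$
where $\alpha$ is the fractional part of $\theta_0(1)$, and $\bar a=\int_0^1a$ lies between two positive constants.

Put $u=\alpha+\bar ay$. If $R$ is large enough, the map converges uniformly to $(\theta+u,u)$ on a fixed complex neighborhood of $\mathbb T\times[0,1]$. By Corollary 1.2 it is the restriction of an area-preserving homeomorphism of the plane. A graph and its image both surround the origin and enclose equal areas, so they meet.

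Moser's theorem now gives an invariant circle for each large $N$, and the interiors of these circles exhaust the $(x,\dot x)$ plane. Each interior is invariant, so every solution is bounded at integer times. By periodicity and continuous dependence on initial data, it is bounded at all times. ∎

## §3 The non-existence of invariant circles

From now on we fix $j\ge2$ and consider
$$\ddot x+x^{2n+1}+p(t)x^j=0.\tag{3.1}$$
We take $[b_0,b_1]=[1/2,2]$ and $I_0=I_*$, and $N$ ranges over all large real numbers.

**§3.1 Coordinates independent of the scale.** Freeze $p$ at a time $t$, and consider the closed orbit of the resulting autonomous equation through a distant point $(x,\dot x)$. Let $\mathcal A$ be the area it encloses and $\Theta$ the angle variable of the point. Put
$$\Omega=(\mathcal A/I_*)^{n/(n+2)} .$$
These functions do not depend on $N$. The scaled area is $N^{-1-2/n}\mathcal A$. So when $c(t)$ is near $c_*$ and $y$ is bounded, (1.1) and Lemma 1.1 give
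$$\Omega-N=a_*y+O\big(N|r|+|\dot g|+N^{-1}\big),\qquad\Theta=\theta+O\big(|r|+|\dot g|/N\big).\tag{3.2}$$

**§3.2 A criterion for escape.** Suppose we are given an admissible family and a function $T(N)$, thought of as the moment when a solution of frequency $N$ is kicked. Assume that $T(N')-T(N)\to0$ as $N\to\infty$, uniformly for $|N'-N|\le1$. For such a pair $N,N'$, use the splitting at scale $N$ and put
$$t_0=T(N)-\tfrac12,\qquad t_1=T(N')+\tfrac12,\qquad k^*=k(t_1,\cdot).$$
Let $k^\circ(t,\cdot)$ equal $0$ for $t\le T(N)$ and $k^*$ for $t>T(N)$.

**Proposition 3.1:** *For each $M$ there is a $\delta>0$ with the following property. Suppose that for all large $N$ and all $|N'-N|\le1$:*

*(a) $|g-c_*|+|\dot g|\le\delta$ everywhere, and $N|r|\le\delta$ at $t_0$ and $t_1$;*

*(b) $\kappa\le M$ on $[t_0,t_1]$;*

*(c) $\int_{t_0}^{t_1}\|k-k^\circ\|_{C^1(\mathbb T)}\,dt\le\delta$;*

*(d) some Fourier coefficient of $a_*k^*$ has modulus at least $12$.*

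*Then there is an $N_*$ such that, for every sequence $N_l\ge N_*$ $(l\ge0)$ with $|N_{l+1}-N_l|\le1$, some solution of (3.1) satisfies*
$$|\Omega-N_l|\le2\quad\text{at time } l+T(N_l)-\tfrac12,\qquad l=0,1,2,\dots$$

**Proof:** We compare (1.5), for real data, with the model
$$\dot\varphi=a_*(v+k^\circ),\qquad\dot v=-a_*k^\circ_\varphi\,(v+k^\circ).$$
In the model, $y=v+k^\circ$ is constant except at time $T(N)$, where it jumps by $k^*(\varphi)$.

Take $R=3/a_*+2M+1$. Model solutions with $|y(t_0)|\le3/a_*$ stay in $|v|\le R-1$. By (b) and Cauchy's estimates, the model field is Lipschitz on $|v|\le R$ with a constant $C(M)$. By (b) we also have $\int e=O(N^{-1/2})$. Together with (a) and (c), this shows that the supremum of the difference of the two fields has integral at most $C(M)\delta$ for large $N$. By Gronwall's inequality, corresponding solutions differ by at most $C(M)\delta$. At both $t_0$ and $t_1$ the functions $k$ and $k^\circ$ agree, so the same is true of the values of $y$ there.

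Now use (3.2). Put $f=a_*k^*$ and $\vartheta_N=\Theta+\frac12(\Omega-N)$. If $\delta$ is small and $N$ is large, every solution with $|\Omega(t_0)-N|\le2$ satisfies
$$\begin{aligned}\big|\Omega(t_1)-\Omega(t_0)-f(\vartheta_N(t_0))\big|&\le\tfrac1{10},\\ \big|\vartheta_{N'}(t_1)-\vartheta_N(t_0)-\Omega(t_1)-\alpha\big|&\le\tfrac1{10}.\end{aligned}\tag{3.3}$$
Here the angles are lifted to $\mathbb R$, and $\alpha$ does not depend on the solution. Since $f$ has mean zero, its Fourier coefficients are bounded by $2\max f$ and by $-2\min f$. So (d) gives $\max f\ge6$ and $\min f\le-6$.

Call a path of initial conditions at a time congruent to $T(N)-\frac12$ modulo one an *$N$-path* if $|\Omega-N|\le2$ along it and the values of $\vartheta_N$ fill an interval of length exactly one. The curve $\Omega=N$, traversed once, is an example.

We claim that the image at time $t_1$ of an $N$-path contains an $N'$-path. By the first line of (3.3), $\Omega(t_1)$ takes values above $N+3$ and below $N-3$. So there is a subpath on which $\Omega(t_1)$ stays in $[N'-2,N'+2]$ and runs from one end of this interval to the other. By the second line of (3.3), $\vartheta_{N'}(t_1)$ varies by at least $4-1-\frac15>1$ on this subpath. A shorter subpath therefore has an $N'$-path as its image.

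Start with an $N_0$-path and apply the claim repeatedly, using the periodicity of the equation. This gives a nested sequence of compact parameter intervals. Any point of their intersection yields the required solution. ∎

**Remark 3.2.1:** Up to small errors, (3.3) is a map of standard type with kick $f$. For such a map, Mather's necessary condition for an invariant circle ([M]; [B], Theorem 1.1(c)) is $2+f'>0$, and (d) forces it to fail. Because $f$ changes from one period to the next, we have followed whole paths instead of tumbling tangent vectors. Nested paths are a familiar tool for maps with a strong kick.

## §4 Escaping solutions

**§4.1 Statement of the result.**

**Theorem 4.1:** *Let $2\le j\le2n+1$. There is a function $p$ of period one, with $1+p>0$ if $j=2n+1$, such that:*

*(a) $p\in\Lambda^{\gamma_j}$ if $\gamma_j>0$, and $p\in L^q$ for all $q<q_j$ if $\gamma_j\le0$;*

*(b) all solutions of (3.1) exist for all time;*

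*(c) for one solution, $(\dot x^2+x^{2n+2})/t^{2+2/n}$ stays between two positive constants as $t\to+\infty$;*

*(d) another solution is unbounded but returns to a fixed compact set at arbitrarily late times.*

It is enough to find a $p$ as in (a) that satisfies the hypotheses of Proposition 3.1 with $T(N)=O(\log N)$. Then (b) is Corollary 1.2. For (c) take $N_l=N_*+l$. By the proof of Corollary 1.2, the scaled solution stays in a fixed compact annulus between consecutive times of the proposition, which gives the stated growth. For (d) take an unbounded sequence that returns infinitely often to $N_*$.

In what follows $\gamma=\gamma_j$, and $C_0$ denotes constants depending only on $n$ and $j$. Let $w_m(c)$ and $\tau_m(c)$ be the Fourier coefficients in $\theta$, at $I=I_*$, of the $j$th components of $w$ and $\tau$. The functions $mw_m$, $m\tau_m$ and their derivatives in $c$ are bounded by $C_0\epsilon_m$. Since $X^{j+1}$ is not constant on an orbit, we may fix $m_0>0$ with $w_{m_0}(c_*)\ne0$.

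**§4.2 The case $\gamma\le0$.** Let $\beta=\gamma+\frac12$, so that $0<\beta\le\frac12$ and $1/q_j=1-\beta$. Put
$$p(t)=K|t|^{\beta-1}\qquad(|t|\le\tfrac12).$$
This function is in $L^q$ for all $q<q_j$. Take $g=c_*$ and $T=0$. Then $\xi=N^\beta p$, so the family is admissible. Also $\theta_0(t)=N(t+\frac12)$, and there is no error term in (1.2). Hence
$$k_m(t)=-2\pi im\,w_m(c_*)\,e^{\pi imN}K\int_{-N/2}^{Nt}|u|^{\beta-1}e^{2\pi imu}\,du .$$

The integral is bounded uniformly in $m\neq0$ and in its endpoints. As $N\to\infty$ it tends to $0$ for $t<0$. For $t>0$ it tends to
$$2\Gamma(\beta)\cos(\pi\beta/2)\,(2\pi|m|)^{-\beta}\ne0 .$$
Taking $m=m_0$ and $K$ large gives hypothesis (d) of Proposition 3.1. Hypothesis (b) holds with $M=C_0K$. The integral in (c) tends to zero by dominated convergence. Finally $N|r(\pm\frac12)|=O(N^{\beta-1})$, which gives (a). This proves the theorem for $\gamma\le0$.

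**§4.3 The case $\gamma>0$.** Here the coefficient is a superposition of oscillations with rising frequencies. In each period some of them pass through resonance with the solution. That such a passage produces a phase-dependent kick is classical (see [C], [Ne]).

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Given $K\ge1$, $L\ge4\log(2m_0)$ and $t_*>0$, put $\nu(t)=e^{Lt}$ and
$$F(t)=K\sqrt L\;\chi(t-t_*)\,\nu^{-\gamma}\cos\frac{2\pi\nu}{L},\qquad p(t)=\sum_{l\in\mathbb Z}F(t+l).\tag{4.1}$$
The parameters will be chosen in the order $K$, $L$, $t_*$. Let $T=T(N)=L^{-1}\log N$, and consider only those $N$ with $T\ge t_*+3$. Constants in $O(\cdot)$ may depend on $K$ and $L$, but not on $t_*$ or $N$. The symbol $o(1)$ refers to $t_*\to\infty$, uniformly in these $N$.

*Regularity.* We have $F^{(d)}=O(\nu^{d-\gamma})$ for $d=0,1,2$. The second difference of $p$ with step $h$ is therefore
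$$O\Big(\sum_{l\ge0}\min\big(e^{-\gamma Ll},\,h^2e^{(2-\gamma)Ll}\big)\Big)=O(|h|^\gamma).$$
So $p\in\Lambda^\gamma$. Also $\|p\|_\infty=o(1)$.

*The splitting.* Let $F_1(t)=\chi(t-T+2)F(t)$ and $F_0=F-F_1$. Then $\nu\le e^{-L}N$ on the support of $F_0$, and $\nu\ge e^{-2L}N$ on the support of $F_1$. Let the $j$th components of $g-c_*$ and $r$ be
$$N^{\gamma-3/2}\sum_lF_0(t+l)\qquad\text{and}\qquad N^{\gamma-3/2}\sum_lF_1(t+l),$$
and let their other components vanish. Summing geometric series gives
$$r=O(N^{-3/2}),\qquad \ddot g=O(N^{1/2}),\qquad |g-c_*|+|\dot g|=O(e^{-Lt_*/2}).\tag{4.2}$$
For the last estimate, use $N^{\gamma-3/2}\nu^{1-\gamma}\le\nu^{-1/2}$ for $\nu\le N$. Thus the family is admissible for large $t_*$, and
$$\dot\theta_0=N(1+o(1)),\qquad\ddot\theta_0=o(1)\,N.\tag{4.3}$$

By (4.2) the error term in (1.2) is $o(1)$ uniformly. It changes $k$ and $k_\varphi$ by $o(1)$ on the strip, and we omit it from the calculation. Since $k$ is real, it suffices to study, for $m>0$,
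$$k_m(t)=-2\pi im\int_{t_0}^t\big(N^2r_j\,w_m(g)+\ddot g_j\,\tau_m(g)\big)e^{2\pi im\theta_0}\,ds .$$
Write $\nu_l(s)=\nu(s+l)$ and expand the cosines. Then $k_m$ is a sum, over $l$ and a sign, of integrals
$$\int B(s)\,e^{2\pi i\psi(s)}ds,\qquad\psi=m\theta_0\pm\nu_l/L .$$
Let $|B|_V$ be the supremum of $|B|$ plus the variation of $B$ on the interval of integration. The geometric series used for (4.2) show that the sum of all the $|B|_V$ is $O(N^{1/2}\epsilon_m)$.

*The nonresonant parts.* Call a point $s$ *resonant* for a given term if the sign is negative and $mN/2\le\nu_l(s)\le2mN$. The terms coming from $\ddot g$ vanish at resonant points. At nonresonant points, (4.3) gives
$$|\psi'|\ge\tfrac14(mN+\nu_l),\qquad|\psi''|\le L(mN+\nu_l).$$
For each term the nonresonant points form at most two intervals. One integration by parts bounds the integral over any subinterval of these by $O(|B|_V/N)$. The total nonresonant contribution to $k_m(t)$ is thus $O(N^{-1/2}\epsilon_m)$, uniformly in $t$.

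*The resonant parts.* Resonance means
$$\frac{\log(m/2)}{L}\le s+l-T\le\frac{\log 2m}{L}.\tag{4.4}$$
This occurs for at most three values of $l$. On these intervals both cutoffs equal one, and
$$B=-\pi im\,K\sqrt L\,N^{\gamma+1/2}\nu_l^{-\gamma}\,w_m(g),\qquad -\psi''\ge\tfrac14LmN.\tag{4.5}$$
In particular $|B|_V\le C_0K\sqrt{LN}\,\epsilon_m$.

Van der Corput's lemma ([St], chapter VIII, §1) bounds an integral over an interval on which $|\psi''|\ge\lambda$ by an absolute constant times $\lambda^{-1/2}|B|_V$. Hence, for large $t_*$,
$$|k_m(t)|\le C_0K\epsilon_m\qquad(t_0\le t\le t_1).\tag{4.6}$$
By (1.4), hypothesis (b) holds with $M=C_0K$. This bound does not depend on $L$.

*Concentration in time.* Suppose $\log2m\le L/4$. Then (4.4) forces $l=0$ and $|s-T|\le L^{-1}\log 2m$. For $t$ outside this interval, $k_m(t)$ differs from the $m$th coefficient of $k^\circ$ by $O(N^{-1/2}\epsilon_m)$. If instead $\log 2m>L/4$, the whole of $[t_0,t_1]$ has length at most $8L^{-1}\log2m$. Using (4.6) on the exceptional intervals and summing over $m$, we get
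$$\int_{t_0}^{t_1}\|k-k^\circ\|_{C^1(\mathbb T)}\,dt\le\frac{C_0K}{L}+o(1).\tag{4.7}$$

*The size of the kick.* For $m=m_0$ there is a single resonant interval. On it $\psi'$ is decreasing and has one zero $s_0$, where $\nu(s_0)=m_0N(1+o(1))$. Put $s=s_0+uN^{-1/2}$ and fix $U>0$. By (4.3) and (4.5), uniformly for $|u|\le U$,
$$\psi(s)-\psi(s_0)=-\tfrac12Lm_0u^2+o(1),\qquad N^{-1/2}B(s)=-\pi iK\sqrt L\,m_0^{1-\gamma}w_{m_0}(c_*)+o(1).$$
For $|u|\ge U$, the derivative $\psi'$ is monotone and $|\psi'|\ge\frac14Lm_0UN^{1/2}$. Integration by parts shows that this region contributes $O(1/U)$. The Fresnel integral $\int_{\mathbb R}e^{-\pi iLm_0u^2}du$ has modulus $(Lm_0)^{-1/2}$. Since $U$ is arbitrary,
$$|k_{m_0}(t_1)|=\pi K\,m_0^{1/2-\gamma}\,|w_{m_0}(c_*)|+o(1).\tag{4.8}$$

*Choice of parameters.* Choose $K$ so that the main term in (4.8) exceeds $13/a_*$. This fixes $M$, and so the $\delta$ of Proposition 3.1. Next choose $L$ so that $C_0K/L<\delta/2$ in (4.7). Finally choose $t_*$ large. Then hypotheses (a), (b), (c) and (d) follow from (4.2), (4.6), (4.7) and (4.8), respectively. This completes the proof of Theorem 4.1. ∎

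**§4.4 The critical Hölder exponents.** Let $C^\gamma$ be the usual Hölder class, with $C^0$ the continuous and $C^1$ the continuously differentiable functions.

**Corollary 4.2:** *Let $2\le j\le2n+1$ and $\gamma\ge0$. Equation (3.1) is stable for every $p\in C^\gamma$ (with $1+p>0$ if $j=2n+1$) if and only if either $\gamma>\gamma_j$, or $\gamma=\gamma_j\in\{0,1\}$.*

**Proof:** We have $C^\gamma\subset H^s$ for $s<\gamma$, as well as $C^0\subset L^2$ and $C^1\subset H^1$. So Theorem 2.1 gives stability in the cases listed. In every other case $\gamma_j>0$ and $\Lambda^{\gamma_j}\subset C^\gamma$, and Theorem 4.1 applies. ∎

**Remarks:**

**4.4.1** In the scaled variables the twist of the period map has order $N$. It is therefore not enough for stability that $I$ change little during a period. In the examples, $I$ changes by only $O(1/N)$ between consecutive times of Proposition 3.1, and yet solutions escape. The simplest instance is $\ddot x+x^5+K|t|^{-1/2}x^2=0$, extended periodically from $|t|\le\frac12$, with $K$ large. Its coefficient is integrable and has $j\le n$.

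**4.4.2** Since $\Lambda^{\gamma_j}\subset H^s$ for every $s<\gamma_j$, the Sobolev exponents in Theorem 2.1 are optimal as well. In the Sobolev and Lebesgue scales the critical exponent itself gives stability. In the Hölder scale it does so only when it is an integer.
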